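\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rigidity of graph-directed fractals]{A Short Proof of the Rigidity
Theorem for Graph-directed Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 37B10}
\keywords{fractal, bilipschitz equivalence, graph-directed sets, state splitting}

\begin{abstract}
Xi and Xiong proved that dust-like graph-directed sets with ratio $r$ and
integer characteristic $m$ are bilipschitz equivalent to the symbolic space on
$m$ letters. We give a short, self-contained proof for arbitrary graphs,
strongly connected or not. The pigeonhole principle embeds each such set in the
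symbolic space with uniformly dense interior, and one explicit map then removes
the complement.
\end{abstract}

\maketitle

\section{Introduction}

Two metric spaces are \emph{bilipschitz equivalent}, written $B\simeq B'$, if
some bijection between them changes all distances by a factor in $[C^{-1},C]$,
for a constant $C$. Hausdorff dimension is an invariant of this relation, and a
class of fractals is called \emph{rigid} if dimension alone decides equivalence
within it. Quasi-circles form a rigid class, by Falconer and Marsh \cite{FM89}.
Dust-like self-similar sets do not \cite{CP,FM92}. This paper concerns a rigid
class of Cantor sets found by Xi and Xiong \cite{XX}.

\subsection{Graph-directed fractals and the rigidity theorem}

Let $0<r<1$ and let $(X,\mathrm d)$ be a compact metric space. Take a finite
directed graph on the vertices $1,\dots,p$, with loops and multiple edges
allowed. Write $\mathcal E_i$ for the set of edges leaving $i$, and $\tau(e)$
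for the terminal vertex of an edge $e$. Let each edge $e$ carry a similitude
$S_e:X\to X$ of ratio $r$. Nonempty compact sets $K_1,\dots,K_p\subset X$ are
\emph{dust-like graph-directed sets with ratio $r$} (see \cite{MW}) if
\begin{equation}\label{sets}
K_i=\bigsqcup_{e\in\mathcal E_i}S_e(K_{\tau(e)})\qquad(1\le i\le p),
\end{equation}
where $\sqcup$ denotes a disjoint union. They have \emph{integer
characteristic} $m\ge2$ if the adjacency matrix $A$ of the graph satisfies
$Av=mv$ for a vector $v$ with positive entries, that is,
\begin{equation}\label{weights}
m\,v_i=\sum_{e\in\mathcal E_i}v_{\tau(e)}\qquad(1\le i\le p).
\end{equation}
We call $v_i$ the \emph{weight} of $i$. No connectivity of the graph is assumed.
Let $\mathfrak A_m^r$ be the class of all sets occurring in such families, and
put $\mathfrak A^r=\bigcup_{m\ge2}\mathfrak A_m^r$.

The model space is $\Sigma_m^r=\{1,\dots,m\}^{\infty}$, where distinct sequences
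are at distance $d(x,y)=r^n$ if their longest common prefix has length $n$. Its
Hausdorff dimension is $-\log m/\log r$. We prove the following two results,
which are Theorems 1 and 2 of \cite{XX}.

\begin{thm}\label{T1}
Let $K_1,\dots,K_p$ be dust-like graph-directed sets with ratio $r$ and integer
characteristic $m$. Then $K_i\simeq\Sigma_m^r$ for every $i$.
\end{thm}

\begin{thm}\label{T2}
For two sets in $\mathfrak A^r$, being bilipschitz equivalent, having the same
Hausdorff dimension and having the same characteristic are equivalent
conditions. For $K\in\mathfrak A_{m_1}^{r_1}$ and $K'\in\mathfrak A_{m_2}^{r_2}$,
we have $K\simeq K'$ if and only if
\begin{equation}\label{comm}
m_1^{k_1}=m_2^{k_2}\ \text{ and }\ r_1^{k_1}=r_2^{k_2}
\quad\text{for some integers }k_1,k_2\ge1.
\end{equation}
\end{thm}

\subsection{Earlier proofs}

Rao, Ruan and Xi \cite{RRX} used graph-directed sets to solve the
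$\{1,3,5\}$--$\{1,4,5\}$ problem of David and Semmes \cite{DS}, and Xi and Xiong
\cite{XX10} extended the solution to totally disconnected sets with cubic
patterns. Theorem \ref{T1} isolates the combinatorial content of these results.
Its proof in \cite{XX} has two parts. For a strongly connected graph,
Perron--Frobenius theory gives a power of $A$ with large positive blocks, and a
lemma based on the Frobenius coin problem packs the edges into groups of equal
weight. The general case is an induction over the strongly connected components,
in which a second bilipschitz map is built level by level.

A parallel development uses augmented trees. Luo and Lau \cite{LL}, building on
Deng and He \cite{DH}, treated primitive matrices by showing that they have a
\emph{rearrangeable} power. Deng, Lau and Luo \cite{DLL} removed primitivity and
obtained the counterpart of Theorem \ref{T1} for hyperbolic boundaries. They
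pass to a block triangular power of $A$, introduce \emph{quasi-rearrangeable}
matrices for its diagonal blocks, and construct near-isometries inductively.
For results on commensurable ratios, see Xi and Xiong \cite{XXideal} and, for
Lipschitz surjections, G\'asp\'ar \cite{Ga}.

\subsection{The present proof}

We do not try to pack the edges exactly. We only split vertices until each has
\emph{at most} $m$ outgoing edges. Labelling the edges then identifies the
fractal with a subset of $\Sigma_m^r$. This subset may have holes, but near each
hole it contains a full cylinder of comparable size, so all the holes can be
absorbed at once by the shift of Hilbert's hotel. The argument needs no
Perron--Frobenius theory, no power of $A$, no packing lemma and no induction over
components.

Both devices have a history. The splitting step, including its pigeonhole
argument, is the state splitting of Marcus \cite{Mar} and of Adler, Coppersmith
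and Hassner \cite{ACH}; see \cite[Chapter 5]{LM}. Shifting a sequence of
cylinders is the usual way to see that finitely many copies of $\Sigma_m^r$ are
equivalent to one; see \cite{CP} and \cite[Proposition 2.8]{DLL}. Maps glued
from infinitely many separated pieces also occur in the dense island structures
of \cite{XXideal}. What we add is the observation that splitting, on any graph
satisfying \eqref{weights}, ends in a set with uniformly dense interior
(Proposition \ref{P1}), and that a single shift handles every such set
(Proposition \ref{P2}).

\medskip

Section 2 fixes notation and proves two lemmas, the second of which is needed
only for Theorem \ref{T2}. Section 3 proves the theorems. Section 4 recalls a
question that the method does not reach.

\section{Preliminaries}

\subsection{Words and cylinders}

For a finite word $u$, let $|u|$ be its length and let the \emph{cylinder} $[u]$
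be the set of sequences beginning with $u$. Juxtaposition denotes concatenation,
and $1^n$ is the letter $1$ repeated $n$ times. Two cylinders are disjoint unless
one of the two words is a prefix of the other. The cylinder $[u]$ is the closed
ball of radius $r^{|u|}$ about any of its points, and
$d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all $x,y,z\in\Sigma_m^r$.

\subsection{Splitting of vertices}

\begin{lemma}\label{split}
Let $\{K_i\}$ be dust-like graph-directed sets with ratio $r$ and integer
characteristic $m$. There is another such family, with the same $r$ and $m$, in
which at most $m$ edges leave each vertex, and such that each $K_i$ is a disjoint
union of members of the new family.
\end{lemma}

\begin{proof}
The kernel of the integer matrix $A-mI$ has a rational basis. So it contains a
positive rational vector close to $v$, and we may assume that the weights are
positive integers.

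Suppose that more than $m$ edges $e_1,e_2,\dots$ leave a vertex $i$. Two of the
$m+1$ sums $v_{\tau(e_1)}+\dots+v_{\tau(e_k)}$, $0\le k\le m$, are congruent
modulo $m$. Together with \eqref{weights}, this gives a partition
$\mathcal E_i=\mathcal E'\sqcup\mathcal E''$ into nonempty sets, and positive
integers $v',v''$ with $v'+v''=v_i$, such that
\begin{equation}\label{newweights}
m\,v'=\sum_{e\in\mathcal E'}v_{\tau(e)},\qquad
m\,v''=\sum_{e\in\mathcal E''}v_{\tau(e)}.
\end{equation}
Then $K_i=K'\sqcup K''$, where
\begin{equation}\label{newsets}
K'=\bigsqcup_{e\in\mathcal E'}S_e(K_{\tau(e)}),\qquad
K''=\bigsqcup_{e\in\mathcal E''}S_e(K_{\tau(e)}).
\end{equation}
Replace the $i$th equations of \eqref{sets} and \eqref{weights} by
\eqref{newsets} and \eqref{newweights}. Then, on every right-hand side,
substitute $S_e(K')\sqcup S_e(K'')$ for $S_e(K_i)$ and $v'+v''$ for $v_i$. The
result is again a system of the form \eqref{sets}, \eqref{weights}, in which $K_i$
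has been replaced by $K'$ and $K''$.

This operation adds a vertex and preserves the total weight. Since every weight
is at least $1$, it can be performed only finitely often. When it no longer
applies, we have the required family.
\end{proof}

\begin{example}
Let $m=2$, $K_1=S_a(K_2)$ and $K_2=S_b(K_1)\sqcup S_c(K_1)\sqcup S_d(K_2)$, with
weights $1$ and $2$. One splitting, with $\mathcal E'=\{b,c\}$, gives
\[
K_1=S_a(K')\sqcup S_a(K''),\quad K'=S_b(K_1)\sqcup S_c(K_1),\quad
K''=S_d(K')\sqcup S_d(K'').
\]
\end{example}

\subsection{Equivalence of symbolic spaces}

The next lemma is known \cite{CP,FM92,DS}. For completeness we include a proof,
which follows the idea of Cooper--Pignataro and Falconer--Marsh of finding
cylinders on which a bilipschitz map scales measure by a constant.

\begin{lemma}\label{sym}
$\Sigma_{m_1}^{r_1}\simeq\Sigma_{m_2}^{r_2}$ if and only if \eqref{comm} holds.
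\end{lemma}

\begin{proof}
Reading letters in blocks of $k$ shows that
$\Sigma_m^r\simeq\Sigma_{m^k}^{r^k}$, so \eqref{comm} is sufficient.

Conversely, let $f:\Sigma_{m_1}^{r_1}\to\Sigma_{m_2}^{r_2}$ be a bilipschitz
bijection with constant $C>1$. The two spaces have the same dimension $s$, and
$m_i=r_i^{-s}$. Let $k(n)$ be the least integer with $r_2^{k(n)}\le r_1^n/C$; the
differences $k(n+1)-k(n)$ are bounded. If $|w|=n$, then $f([w])$ contains the
closed ball of radius $r_2^{k(n)}$ about each of its points, so it is a union of
some number $a(w)\ge1$ of cylinders of length $k(n)$. Its diameter is at most
$Cr_1^n\le C^2r_2^{k(n)-1}$, so $a(w)$ is bounded. With respect to the uniform
probability measures, the measure of $f([w])$ divided by that of $[w]$ is
\[
\rho(w)=a(w)\,m_1^{n}m_2^{-k(n)}=a(w)\bigl(r_2^{k(n)}/r_1^n\bigr)^s\le a(w).
\]
Since $\rho(w)$ is the average of $\rho(w1),\dots,\rho(wm_1)$, there are words
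$w_n$ of length $n$ with $\rho(w_{n+1})\ge\rho(w_n)$. This sequence is bounded
and the quotients $\rho(w_{n+1})/\rho(w_n)$ lie in a finite set, so it is
eventually constant. Choose large $n<n'$ with $a(w_n)=a(w_{n'})$. Then
$m_1^{n'-n}=m_2^{k(n')-k(n)}$, and \eqref{comm} follows because $m_i=r_i^{-s}$.
\end{proof}

\section{Proof of the rigidity theorem}

Theorem \ref{T2} is immediate from Theorem \ref{T1}, Lemma \ref{sym} and the
formula for the dimension of $\Sigma_m^r$. To prove Theorem \ref{T1}, write
$\Sigma=\Sigma_m^r$. We use a symbolic form of the familiar interior corkscrew
condition.

\begin{definition}
A nonempty closed set $F\subset\Sigma$ is \emph{plump} if there is an integer
$L\ge1$ such that, whenever $[u]$ meets $F$, we have $[uz]\subset F$ for some
word $z$ with $|z|\le L$.
\end{definition}

Theorem \ref{T1} is the combination of two propositions.

\begin{proposition}\label{P1}
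Every set in $\mathfrak A_m^r$ is bilipschitz equivalent to a plump subset of
$\Sigma$.
\end{proposition}

\begin{proposition}\label{P2}
Every plump subset of $\Sigma$ is bilipschitz equivalent to $\Sigma$.
\end{proposition}

\subsection{Proof of Proposition \ref{P1}}

By Lemma \ref{split}, we may write the given set as $K=\bigsqcup_{i\in I}K_i$,
where $K_1,\dots,K_p$ satisfy \eqref{sets} and \eqref{weights} and at most $m$
edges leave each vertex. Label the edges leaving each vertex by distinct letters
from $\{1,\dots,m\}$. Let $F_i\subset\Sigma$ be the set of label sequences of
infinite paths starting at $i$.

By \eqref{sets} and compactness, the infinite paths $e_1e_2\cdots$ from $i$
correspond bijectively to the points of $K_i$, through
$\{x\}=\bigcap_nS_{e_1}\circ\dots\circ S_{e_n}(K_{\tau(e_n)})$. Let $D$ be the
largest diameter of the sets $K_j$, and let $\delta>0$ be the least distance
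between two different pieces of one union in \eqref{sets}. If the paths of
$x,y\in K_i$ share exactly their first $n$ edges, then
$\delta r^n\le\mathrm d(x,y)\le Dr^n$, while their label sequences are at
distance $r^n$. Thus labelling gives a bilipschitz bijection $c_i:K_i\to F_i$.
In particular, $F_i$ is nonempty and compact.

We claim that $F_i$ is plump with $L=p$. If $[u]$ meets $F_i$, then $u$ labels a
path from $i$ to some vertex $j$. Let $M$ be the largest weight among the
vertices reachable from $j$, including $j$ itself. At any such vertex $k$ of
weight $M$,
\[
mM=\sum_{e\in\mathcal E_k}v_{\tau(e)}\le M\cdot\#\mathcal E_k\le mM .
\]
So exactly $m$ edges leave $k$, and they all end at vertices of weight $M$, to
which the same argument applies. Hence $F_k=\Sigma$. A shortest path from $j$ to
$k$ has a label $z$ with $|z|<p$, and $[uz]\subset F_i$. This proves the claim.

Finally, map $x\in K_i$ to $1^i2\,c_i(x)$, for $i\in I$. This is a bilipschitz
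bijection from $K$ onto $F=\bigsqcup_{i\in I}1^i2F_i$, because on each side there
are finitely many disjoint compact pieces. If $[u]$ meets $1^i2F_i$, then the
longer of the words $u$ and $1^i2$ has the form $1^i2u'$, where $[u']$ meets
$F_i$. By the claim, $F$ is plump with $L=2p+1$. \qed

\subsection{Proof of Proposition \ref{P2}}

Let $F$ be plump with constant $L$. Call a word $w$ a \emph{room} if $[w]$ is a
maximal cylinder contained in $F$, and call a word $h$ a \emph{hole} if $[h]$ is
a maximal cylinder contained in $\Sigma\setminus F$. The cylinders of the rooms
and holes are pairwise disjoint. Since $F$ is closed, the cylinders of the holes
cover $\Sigma\setminus F$.

\medskip
\noindent\textbf{The map.}
A hole is a nonempty word, since $F\ne\emptyset$. Write it as $h=ua$, with $a$ a
letter. The cylinder $[u]$ meets $F$ but is not contained in $F$. By plumpness,
some room $w(h)$ extends $u$ by at least $1$ and at most $L$ letters; fix one. A
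given room equals $w(h)$ for at most $mL$ holes, as it leaves at most $L$ choices
for $u$ and $m$ for $a$. Give these holes distinct numbers
$t(h)\in\{1,\dots,mL\}$, and put
\[
h_0=h,\qquad h_n=w(h)\,1^n\,2^{t(h)}\,1\quad(n\ge1).
\]
The cylinders $[h_n]$, over all holes $h$ and all $n\ge0$, are pairwise disjoint.
Indeed, for $n\ge1$ a point of $[h_n]$ lies in $F$ and determines its room
$w(h)$. Its next two runs of letters determine $n$ and $t(h)$, and hence $h$.
We may therefore define
\[
f(h_n\xi)=h_{n+1}\xi\quad(\xi\in\Sigma),\qquad
f(x)=x\quad\text{if $x$ lies in no }[h_n].
\]
Then $f$ is a bijection from $\Sigma$ onto $\Sigma\setminus\bigcup_h[h_0]=F$.

\medskip
\noindent\textbf{The estimate.}
Put $N=mL+L+2$. The words $h_n$ and $h_{n+1}$ each extend a common prefix by at
most $N$ letters: take $u$ if $n=0$, and $w(h)1^n$ if $n\ge1$. So their lengths
differ by at most $N$, and
\begin{equation}\label{move}
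d(x,f(x))\le r^{-N}\min\{r^{|h_n|},r^{|h_{n+1}|}\}\qquad(x\in[h_n]).
\end{equation}
We show that, for all $x,y\in\Sigma$,
\begin{equation}\label{bilip}
r^{N}d(x,y)\le d(f(x),f(y))\le r^{-N}d(x,y).
\end{equation}
If $x$ and $y$ lie in the same $[h_n]$, then $f$ multiplies their distance by
$r^{|h_{n+1}|-|h_n|}$, and \eqref{bilip} holds. Otherwise,
\begin{equation}\label{small}
d(x,f(x))\le r^{-N}\min\{d(x,y),\,d(f(x),f(y))\}.
\end{equation}
This is trivial if $f(x)=x$. If $x\in[h_n]$, then $y\notin[h_n]$,
$f(x)\in[h_{n+1}]$ and $f(y)\notin[h_{n+1}]$. Thus $d(x,y)>r^{|h_n|}$ and
$d(f(x),f(y))>r^{|h_{n+1}|}$, and \eqref{small} follows from \eqref{move}. By
symmetry, the same bound holds for $d(y,f(y))$. The ultrametric inequality along
the chain $f(x),x,y,f(y)$ now gives the upper bound in \eqref{bilip}, and along
the chain $x,f(x),f(y),y$ it gives the lower bound. \qed

\medskip
This completes the proofs of Theorems \ref{T1} and \ref{T2}.

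\begin{example}
Let $m=3$, $A=\left(\begin{smallmatrix}1&1\\0&3\end{smallmatrix}\right)$ and
$v=(1,2)^T$. The graph is not strongly connected, and no splitting is needed.
Label the loop at the first vertex by $1$ and the other edge leaving it by $2$.
Then $F_1=\{111\cdots\}\cup\bigcup_{k\ge0}[1^k2]$. The hole $1^k3$ is assigned to
the room $1^k2$, and $f:\Sigma_3^r\to F_1$ is given by
\[
1^k3\,\xi\mapsto1^k2\,1\,21\,\xi,\qquad
1^k2\,1^n\,21\,\xi\mapsto1^k2\,1^{n+1}\,21\,\xi\qquad(k\ge0,\ n\ge1),
\]
with all other points fixed.
\end{example}

\begin{remark}
Theorem 3 of \cite{XX}, on totally disconnected self-similar sets without
complete overlaps, is deduced there from the statements of Theorem \ref{T1} and
Lemma \ref{sym}. That deduction is unchanged, and we do not repeat it.
\end{remark}

\section{A remaining question}

Xi and Xiong \cite[Question 1]{XX} ask what becomes of rigidity when the
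eigenvalue in \eqref{weights} is irrational. The proof above does not address
this case, since Lemma \ref{split} rests on integer weights and on counting
residues modulo $m$. It would be interesting to know for which irrational
eigenvalues some form of splitting still embeds the fractals as plump subsets of
one model space.

\end{document}
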